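\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\dx}{\Delta x}
\DeclareMathOperator{\sgn}{sgn}

\title[The error estimate for the particle path scheme]{A short proof of the error estimate for the particle path scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of {\O}rke's $L^1$ error estimate for the particle path scheme, which approximates nonnegative entropy solutions of one-dimensional scalar conservation laws. The scheme is compared with the exact solution operator over a short time step, using $L^1$-contraction and the convexity of the absolute value. The proof needs no entropy inequality or total variation bound for the approximation, and it does not use Kuznetsov's lemma. The hypotheses are unchanged, and the constant improves from $2\sqrt{2}$ to $2$.
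\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation} \label{eq:cl}
    \partial_t u + \partial_x f(u) = 0, \qquad u(0) = u_0,
\end{equation}
with $0 \leq u_0 \in \BV \cap L^1(\R)$. Throughout, $f$ is Lipschitz, vanishes at zero and is differentiable there. The velocity $a(k) \coloneqq f(k)/k$, with $a(0) \coloneqq f'(0)$, is then continuous on $[0, \infty)$, locally Lipschitz on $(0, \infty)$, and bounded by $L \coloneqq [f]_\lip$.

{\O}rke \cite{orke} introduced the following \textit{particle path scheme} for \eqref{eq:cl}. For nonincreasing $a$ and equal masses it is the Follow-the-Leader model, whose many-particle limit was established in \cite{difrancesco_rosini}.

\begin{enumerate}[label=\textbf{Step \arabic*.}]
    \item \textit{Initial data}. Choose points $x_0^1 < \dots < x_0^N$, and give the cell $(x_0^i, x_0^{i+1})$ the mass $m^i \coloneqq \int_{x_0^i}^{x_0^{i+1}} u_0\, dx$, for $1 \leq i \leq N-1$.

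    \item \textit{Dynamics}. Keeping the masses fixed, solve
    \begin{equation} \label{eq:ode}
        \dot{x}_t^i = V(v_t^{i-1}, v_t^i) \quad (1 \leq i \leq N), \qquad v_t^i \coloneqq \frac{m^i}{x_t^{i+1} - x_t^i} \quad (1 \leq i < N),
    \end{equation}
    where $v_t^0 = v_t^N = 0$ and
    \begin{equation*}
        V(v_l, v_r) \coloneqq
        \begin{cases}
            \min_{[v_l, v_r]} a & \text{if } v_l \leq v_r, \\
            \max_{[v_r, v_l]} a & \text{if } v_l \geq v_r.
        \end{cases}
    \end{equation*}
    The approximation $v(\cdot, t)$ equals $v_t^i$ on the cell $(x_t^i, x_t^{i+1})$ for $0 \leq i \leq N$, with $x_t^0 = -\infty$ and $x_t^{N+1} = \infty$.

    \item \textit{Collisions}. Whenever cells shrink to zero length, remove each of them together with its left endpoint, and return to Step 2.
\end{enumerate}

\subsection{Main results}

Let $A(\cdot, t)$ be the function which is affine on each bounded cell and equals $\dot{x}_t^i$ at $x_t^i$. On the two unbounded cells we set $Av = 0$. The \textit{residual} of the scheme is
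\begin{equation*}
    r \coloneqq Av - f(v).
\end{equation*}

\begin{theorem}[Main Theorem] \label{thm:main}
    Under the assumptions above, the scheme defines a unique approximation $v$. If $u$ is the entropy solution of \eqref{eq:cl}, then for every $T > 0$,
    \begin{equation} \label{eq:main}
        \norm{v(T) - u(T)}_{L^1(\R)} \leq \norm{v_0 - u_0}_{L^1(\R)} + 2 \sqrt{|u_0|_{\BV(\R)} \norm{r}_{L^1(\R \times (0, T))}}.
    \end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{orke}, with $2$ in place of $2\sqrt{2}$. The convergence rate of \cite[Corollary~1.2]{orke} follows, also with a smaller constant.

\begin{corollary} \label{cor:main}
    Suppose also that $f'$ is Lipschitz, that $u_0$ vanishes outside $[x_0^1, x_0^N]$, and that no bounded initial cell is longer than $\dx^*$. Then
    \begin{equation*}
        \norm{v(T) - u(T)}_{L^1(\R)} \leq |u_0|_{\BV(\R)} \Bigl(\dx^* + \sqrt{T [f']_\lip \norm{u_0}_{L^\infty(\R)} \dx^*}\Bigr).
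    \end{equation*}
\end{corollary}

\subsection{Idea of the proof}

We measure the error in the $L^1$ distance averaged over translations of size at most $\eps$. The exact evolution does not increase this quantity, so only the difference between one short step of the scheme and one exact step matters. That difference is a rearrangement of mass, whose size is given by $r$ (Lemma~\ref{lemma:step}). By convexity, moving mass within a cell costs at most $1/\eps$ per unit of mass and distance, while moving it across a particle, from the denser cell to the thinner one, costs nothing (Lemma~\ref{lemma:convexity}). The choice of $V$ rules out the opposite direction to first order.

\subsection{Comparison to earlier work}

The proof in \cite{orke} has two stages. The first derives an approximate entropy inequality for $v$ from a weak continuity equation, the flow of the one-sided Lipschitz field $A$, and a pushforward formula with a source term. The second applies Kuznetsov's lemma \cite{kuznetsov}, for which a total variation bound and a uniform modulus of continuity in time are established.

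Di Francesco \cite{difrancesco} treats the same particle velocities with equal masses. He computes the entropy production directly and proves convergence by compactness; his main theorem contains no rate. General theorems which turn approximate entropy inequalities into error bounds are due to Bouchut and Perthame \cite{bouchut_perthame} and to Marconi, Radici and Stra \cite{marconi_radici_stra}, who obtain the rate $N^{-1/2}$ for a related particle method. Combining such results can shorten the first stage, but both stages remain.

Here the two stages are replaced by Lemmas~\ref{lemma:step} and~\ref{lemma:convexity}. No entropy inequality is manipulated, and no approximation theorem is quoted. About \eqref{eq:cl} we use only the textbook properties of exact solutions in Section~\ref{sec:preliminaries}.

Several ideas are borrowed. The averaged distance and the final choice of $\eps$ are Kuznetsov's \cite{kuznetsov}. Lemma~\ref{lemma:convexity} is in the spirit of the analysis of the averaging step in Godunov's scheme; see Lucier \cite{lucier}. Comparison with the semigroup over infinitesimal steps is familiar from Bressan's error formula \cite{bressan}, and local errors are measured through primitives in the $\lip'$ theory for convex fluxes \cite{nessyahu_tadmor_tassa}. The sign property \eqref{eq:sign} is Osher's E-condition \cite{osher} in the frame of a particle, and it is also what drives the entropy inequality of \cite{orke}. The existence argument and the deduction of Corollary~\ref{cor:main} are condensed versions of arguments in \cite{orke, difrancesco}.

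\subsection{Outline of the paper}

Sections~\ref{sec:preliminaries} and~\ref{sec:scheme} list the facts we need about the equation and the scheme. Section~\ref{sec:existence} shows that the scheme is well defined. The local error is estimated in Section~\ref{sec:local}, and the main results are proved in Section~\ref{sec:rate}.

\section{Preliminaries} \label{sec:preliminaries}

We write $\norm{\cdot}_1$ for the norm of $L^1(\R)$, and $b^- \coloneqq \max\{-b, 0\}$. For $w_0 \in L^1 \cap L^\infty(\R)$, let $S_t w_0$ be the entropy solution at time $t$ with initial data $w_0$. The following is classical \cite{kruzkov}; for Lipschitz fluxes see \cite[Chapter~6]{bressan} or \cite[Chapter~2]{holden_risebro}.

\begin{theorem} \label{thm:semigroup}
    The operators $S_t$ form a semigroup on $L^1 \cap L^\infty(\R)$ which commutes with translations, and $t \mapsto S_t w_0$ is continuous in $L^1(\R)$. Moreover:
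    \begin{enumerate}[label=(\roman*)]
        \item (Contraction) $\norm{S_t w_0 - S_t z_0}_1 \leq \norm{w_0 - z_0}_1$.
        \item (Maximum principle with finite speed of propagation) If $\alpha \leq w_0 \leq \beta$ a.e.~on an interval $(b, c)$, possibly unbounded, then $\alpha \leq S_t w_0 \leq \beta$ a.e.~on $(b + Lt, c - Lt)$.
    \end{enumerate}
\end{theorem}

Since $w(s) = S_s w_0$ is a bounded weak solution and $w(s)$, $f(w(s))$ are integrable, the primitive $W(x, s) \coloneqq \int_{-\infty}^x w(y, s)\, dy$ is Lipschitz, with
\begin{equation} \label{eq:W}
    \partial_x W = w, \qquad \partial_s W = -f(w) \qquad \text{a.e.}
\end{equation}
We also use Dini's monotonicity criterion: a continuous function $g$ on an interval is nonincreasing if, for each $t$, we have $g(t + \tau) \leq g(t) + o(\tau)$ as $\tau \downarrow 0$. No uniformity in $t$ is required.

\section{The scheme} \label{sec:scheme}

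We record three formulas which hold between collisions. After a collision the particles are relabelled, and $N$ is their current number. We write $V^i \coloneqq V(v^{i-1}, v^i)$ and often omit the subscript $t$.

By the definition of $V$, every $k$ in the closed interval between $v^{i-1}$ and $v^i$ satisfies
\begin{equation} \label{eq:sign}
    V^i \leq a(k) \quad \text{if } v^{i-1} \leq v^i, \qquad\quad V^i \geq a(k) \quad \text{if } v^{i-1} \geq v^i.
\end{equation}
On a bounded cell, \eqref{eq:ode} gives $\dot{v}^i = -v^i (V^{i+1} - V^i)/(x^{i+1} - x^i)$. Using \eqref{eq:sign} with $k = v^i$ at both endpoints, we get
\begin{equation} \label{eq:extrema}
    \dot{v}^i \leq 0 \quad \text{if } v^i \geq \max\{v^{i-1}, v^{i+1}\}, \qquad \dot{v}^i \geq 0 \quad \text{if } v^i \leq \min\{v^{i-1}, v^{i+1}\}.
\end{equation}
Finally, let $M^i \coloneqq \sum_{1 \leq j < i} m^j$ be the mass to the left of $x^i$. The primitive of $v$ is locally Lipschitz in $(x, t)$, and it equals $M^i + v^i (x - x^i)$ on a bounded cell $(x^i, x^{i+1})$. There,
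\begin{equation} \label{eq:primitive}
    \partial_t \int_{-\infty}^x v(y, t)\, dy = \dot{v}^i (x - x^i) - v^i V^i = -Av.
\end{equation}
On the unbounded cells the primitive is constant and $Av = 0$, so its time derivative is $-Av$ there too.

\section{Existence and uniqueness of the approximation} \label{sec:existence}

\begin{proposition} \label{prop:existence}
    The scheme has a unique solution for all $t \geq 0$, with finitely many collisions, and $t \mapsto v(t)$ is continuous in $L^1(\R)$.
\end{proposition}

\begin{proof}
    If one argument of $V$ moves from $k$ to $k' > k$, then $V$ changes by at most the oscillation of $a$ on $[k, k']$. Indeed, either the other argument lies in $[k, k']$, and both values of $V$ are values of $a$ on $[k, k']$, or we compare extrema of the same kind over two intervals which differ by $[k, k']$. On the open set $\{x^1 < \dots < x^N\}$, each $v^i$ is either identically zero or a smooth positive function of the positions. Hence the right-hand side of \eqref{eq:ode} is locally Lipschitz on this set. It is also bounded by $L$, so there is a unique $C^1$ solution up to the first collision, if any, and the positions have limits at that time.

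    By \eqref{eq:extrema}, the right derivative of $\max_i v_t^i$ is nonpositive, so $v_t^i \leq \norm{v_0}_{L^\infty}$. A cell with $m^i > 0$ therefore keeps length at least $m^i / \norm{v_0}_{L^\infty}$. Thus only empty cells can collapse, and $v$ is continuous in $L^1(\R)$ up to and across the collision. We then restart with fewer particles, which can happen at most $N - 1$ times.
\end{proof}

\section{The local error} \label{sec:local}

Fix $t \geq 0$. If $t$ is a collision time, the particles are those left after Step 3. Let $\tau > 0$ be so small that no collision occurs in $(t, t + \tau]$. We compare the scheme with the exact solution $w(s) \coloneqq S_s v(t)$ through
\begin{equation*}
    Z_\tau(x) \coloneqq \int_{-\infty}^x \bigl(v(y, t + \tau) - w(y, \tau)\bigr)\, dy.
\end{equation*}

\begin{lemma} \label{lemma:step}
    As $\tau \downarrow 0$,
    \begin{enumerate}[label=(\roman*)]
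        \item $\norm{Z_\tau}_1 \leq \int_t^{t + \tau} \norm{r(s)}_1\, ds + o(\tau)$,
        \item $\bigl(\sgn(v_{t+\tau}^i - v_{t+\tau}^{i-1})\, Z_\tau(x_{t+\tau}^i)\bigr)^- = o(\tau)$ for $1 \leq i \leq N$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (i) By \eqref{eq:W} and \eqref{eq:primitive},
    \begin{equation*}
        Z_\tau = \int_0^\tau \bigl(f(w(s)) - f(v(t + s)) - r(t + s)\bigr)\, ds \qquad \text{a.e.}
    \end{equation*}
    Both $w(s)$ and $v(t + s)$ tend to $v(t)$ in $L^1(\R)$ as $s \downarrow 0$, and $f$ is Lipschitz. This gives (i).

    (ii) Suppose that $v_t^{i-1} \leq v_t^i$. By Theorem~\ref{thm:semigroup}(ii), $w$ takes values in $[v_t^{i-1}, v_t^i]$ a.e.~in the region $x_t^{i-1} + Ls < x < x_t^{i+1} - Ls$, $s > 0$. In this region, \eqref{eq:W} and \eqref{eq:sign} show that the primitive $W$ of $w$ satisfies
    \begin{equation*}
        \partial_s W + V_t^i\, \partial_x W = w \bigl(V_t^i - a(w)\bigr) \leq 0 \qquad \text{a.e.}
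    \end{equation*}
    So $W$ is nonincreasing there along almost every line of speed $V_t^i$, and by continuity along all of them. For small $\tau$ we obtain $W(x_t^i + \tau V_t^i, \tau) \leq W(x_t^i, 0) = M^i$. Since $x_{t+\tau}^i = x_t^i + \tau V_t^i + o(\tau)$ and $W$ is Lipschitz,
    \begin{equation*}
        Z_\tau(x_{t+\tau}^i) = M^i - W(x_{t+\tau}^i, \tau) \geq -o(\tau).
    \end{equation*}
    If $v_t^{i-1} \geq v_t^i$, the inequalities are reversed, and $Z_\tau(x_{t+\tau}^i) \leq o(\tau)$. This proves (ii): a strict inequality between $v_t^{i-1}$ and $v_t^i$ persists for small $\tau$, and in the case of equality both bounds hold.
\end{proof}

\section{Convergence rate} \label{sec:rate}

Fix $\eps > 0$. For $w, z \in L^1(\R)$, set
\begin{equation*}
    d(w, z) \coloneqq \frac{1}{2\eps} \int_{-\eps}^{\eps} \norm{w - z(\cdot + h)}_1\, dh = \frac{1}{2\eps} \int_\R \int_{x - \eps}^{x + \eps} |w(x) - z(y)|\, dy\, dx.
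\end{equation*}

\begin{lemma} \label{lemma:convexity}
    Let $p, w, z \in L^1(\R)$, where $p$ has the constant value $p^i$ on $(y^i, y^{i+1})$ and $-\infty = y^0 < \dots < y^{N+1} = \infty$. If $Z(x) \coloneqq \int_{-\infty}^x (p - w)\, dy$ is integrable, then
    \begin{equation*}
        d(p, z) \leq d(w, z) + \frac{1}{\eps} \norm{Z}_1 + 2 \sum_{i=1}^N \bigl(\sgn(p^i - p^{i-1})\, Z(y^i)\bigr)^-.
    \end{equation*}
\end{lemma}

\begin{proof}
    The function
    \begin{equation*}
        \sigma(x, k) \coloneqq \frac{1}{2\eps} \int_{x - \eps}^{x + \eps} \sgn(k - z(y))\, dy
    \end{equation*}
    takes values in $[-1, 1]$, is nondecreasing in $k$, and is $(1/\eps)$-Lipschitz in $x$. We apply the inequality $|k - c| - |l - c| \leq \sgn(k - c)(k - l)$ with $k = p(x)$, $l = w(x)$ and $c = z(y)$, and then integrate by parts on each interval. As $Z \in W^{1,1}(\R)$ vanishes at $\pm\infty$, this gives
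    \begin{align*}
        d(p, z) - d(w, z) & \leq \sum_{i=0}^N \int_{y^i}^{y^{i+1}} \sigma(x, p^i)\, Z'(x)\, dx \\
        & \leq \frac{1}{\eps} \norm{Z}_1 - \sum_{i=1}^N \bigl(\sigma(y^i, p^i) - \sigma(y^i, p^{i-1})\bigr) Z(y^i).
    \end{align*}
    Each difference in the last sum is $\sgn(p^i - p^{i-1})$ times a number in $[0, 2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Existence and uniqueness were shown in Proposition~\ref{prop:existence}. The function $D(t) \coloneqq d(v(t), u(t))$ is continuous, and $\norm{r(t)}_1 \leq 2L \norm{v_0}_1$. Fix $t \geq 0$ and apply Lemma~\ref{lemma:convexity} with $p = v(t + \tau)$, $w = S_\tau v(t)$ and $z = u(t + \tau) = S_\tau u(t)$. By Lemma~\ref{lemma:step},
    \begin{equation*}
        D(t + \tau) \leq d\bigl(S_\tau v(t), S_\tau u(t)\bigr) + \frac{1}{\eps} \int_t^{t + \tau} \norm{r(s)}_1\, ds + o(\tau).
    \end{equation*}
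    The first term on the right is at most $D(t)$, because $S_\tau$ is a contraction which commutes with translations. By Dini's criterion, $D(t) - \frac{1}{\eps} \int_0^t \norm{r(s)}_1\, ds$ is nonincreasing.

    The same two properties of the semigroup give $\norm{u(\cdot + h, t) - u(\cdot, t)}_1 \leq |h|\, |u_0|_{\BV}$. Hence $D(t)$ differs from $\norm{v(t) - u(t)}_1$ by at most $\frac{\eps}{2} |u_0|_{\BV}$. Using this at $t = 0$ and $t = T$, we find
    \begin{equation*}
        \norm{v(T) - u(T)}_1 \leq \norm{v_0 - u_0}_1 + \eps |u_0|_{\BV} + \frac{1}{\eps} \norm{r}_{L^1(\R \times (0, T))}.
    \end{equation*}
    The infimum over $\eps > 0$ is \eqref{eq:main}.
\end{proof}

The total variation of $v$ enters only now, to express the residual in terms of the particle spacing.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
    Let $s^i \coloneqq \sgn(v^i - v^{i-1})$. For a.e.~$t$,
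    \begin{equation*}
        \frac{d}{dt} \sum_{i=1}^N |v^i - v^{i-1}| = \sum_{i=1}^{N-1} (s^i - s^{i+1})\, \dot{v}^i \leq 0
    \end{equation*}
    by \eqref{eq:extrema}, since $s^i > s^{i+1}$ only at a local maximum and $s^i < s^{i+1}$ only at a local minimum. Neither taking cell averages nor deleting cells increases the variation, so $|v(t)|_{\BV} \leq |u_0|_{\BV}$.

    From $a(k) = \int_0^1 f'(\theta k)\, d\theta$ we get $[a]_\lip \leq \frac{1}{2} [f']_\lip$. As $V^i$ is a value of $a$ between $v^{i-1}$ and $v^i$,
    \begin{equation*}
        |V^i - a(v^{i-1})| + |V^i - a(v^i)| \leq \tfrac{1}{2} [f']_\lip\, |v^i - v^{i-1}|.
    \end{equation*}
    On each bounded cell, $r = v^i (A - a(v^i))$ is affine and $m^i \leq \norm{u_0}_{L^\infty} \dx^*$. Therefore
    \begin{align*}
        \norm{r(t)}_1 & \leq \sum_{i=1}^{N-1} \frac{m^i}{2} \bigl(|V^i - a(v^i)| + |V^{i+1} - a(v^i)|\bigr) \\
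        & \leq \tfrac{1}{4} [f']_\lip \norm{u_0}_{L^\infty} \dx^*\, |u_0|_{\BV}.
    \end{align*}
    Finally, on each initial cell $|v_0 - u_0|$ is bounded by the variation of $u_0$ on that cell, so $\norm{v_0 - u_0}_1 \leq \dx^* |u_0|_{\BV}$. Insert both bounds in \eqref{eq:main}.
\end{proof}

\section{Conclusion}

Once the scheme is known to be well defined, the error estimate uses the particle velocities only through the sign property \eqref{eq:sign}, and the $\BV$ assumption only to control translates of $u_0$. In particular, for any nonnegative $u_0 \in L^1 \cap L^\infty(\R)$ and any $\eps > 0$, the same proof gives
\begin{equation*}
    \norm{v(T) - u(T)}_1 \leq \norm{v_0 - u_0}_1 + 2 \sup_{|h| \leq \eps} \norm{u_0(\cdot + h) - u_0}_1 + \frac{1}{\eps} \norm{r}_{L^1(\R \times (0, T))}.
\end{equation*}
Nonnegativity is needed to define the scheme and in Lemma~\ref{lemma:step}(ii). The extension to data of changing sign, raised in \cite{orke}, is not addressed here.

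\begin{thebibliography}{99}

\bibitem{bouchut_perthame}
F.~Bouchut and B.~Perthame.
Kru\v{z}kov's estimates for scalar conservation laws revisited.
\textit{Trans. Amer. Math. Soc.}, 350:2847--2870, 1998.

\bibitem{bressan}
A.~Bressan.
\textit{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}.
Oxford University Press, 2000.

\bibitem{difrancesco}
M.~Di Francesco.
The Follow-the-Leader scheme with non-monotone velocity.
arXiv:2607.28195, 2026.

\bibitem{difrancesco_rosini}
M.~Di Francesco and M.~D. Rosini.
Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit.
\textit{Arch. Ration. Mech. Anal.}, 217:831--871, 2015.

\bibitem{holden_risebro}
H.~Holden and N.~H. Risebro.
\textit{Front Tracking for Hyperbolic Conservation Laws}.
Springer, second edition, 2015.

\bibitem{kruzkov}
S.~N. Kru\v{z}kov.
First order quasilinear equations in several independent variables.
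\textit{Math. USSR-Sb.}, 10:217--243, 1970.

\bibitem{kuznetsov}
N.~N. Kuznetsov.
Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation.
\textit{USSR Comput. Math. Math. Phys.}, 16:105--119, 1976.

\bibitem{lucier}
B.~J. Lucier.
Error bounds for the methods of Glimm, Godunov and LeVeque.
\textit{SIAM J. Numer. Anal.}, 22:1074--1081, 1985.

\bibitem{marconi_radici_stra}
E.~Marconi, E.~Radici, and F.~Stra.
Stability of quasi-entropy solutions of non-local scalar conservation laws.
arXiv:2211.02450, 2022.

\bibitem{nessyahu_tadmor_tassa}
H.~Nessyahu, E.~Tadmor, and T.~Tassa.
The convergence rate of Godunov type schemes.
\textit{SIAM J. Numer. Anal.}, 31:1--16, 1994.

\bibitem{orke}
M.~C. {\O}rke.
Convergence rate for a semidiscrete approximation of scalar conservation laws.
arXiv:2504.10951, 2025.

\bibitem{osher}
S.~Osher.
Riemann solvers, the entropy condition, and difference approximations.
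\textit{SIAM J. Numer. Anal.}, 21:217--235, 1984.

\end{thebibliography}

\end{document}
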